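\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\def\phi{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\ee{\mathrm{e}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\one{\mathbf{1}}
\newcommand\hmix{H^1_{0,\Gamma}(\Omega)}
\newcommand\hmixc{H^1_{0,\Gamma^c}(\Omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title[An elementary approach to the first mixed eigenvalue problem]{An elementary approach to the first eigenvalue and eigenfunction of the mixed Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

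\begin{document}

\begin{abstract}
Aldeghi and Rohleder proved, for a class of planar domains, that the first mixed Dirichlet--Neumann eigenfunction of the Laplacian increases strictly in both coordinate directions, and that its eigenvalue grows strictly when the two boundary conditions are interchanged. We give short, independent proofs of these two statements. The first rests on an order-preserving difference scheme, the second on explicit test functions obtained by integrating eigenfunctions over quadrants. Only scalar functions in $H^1$ are needed; neither the curvature of the boundary nor $H^2$-regularity at its corners plays a role.
\end{abstract}

\maketitle

\section{Introduction}

The ground state of the Laplacian with mixed boundary conditions describes the eventual distribution of heat in a body which is cooled along one part of its boundary and insulated along the rest. Let $\Omega \subset \R^2$ be a bounded, simply connected Lipschitz domain with exterior unit normal $\nu$, and let two points divide $\partial\Omega$ into open arcs $\Gamma$ and $\Gamma^c$. We write $\lambda_1^{\Gamma^c}$ for the lowest eigenvalue of
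\begin{equation}\label{eq:problem}
 -\Delta\psi = \lambda\psi \ \text{ in } \Omega, \qquad
 \partial_\nu\psi = 0 \ \text{ on } \Gamma, \qquad
 \psi = 0 \ \text{ on } \Gamma^c,
\end{equation}
and $\psi_1$ for its positive, $L^2$-normalized eigenfunction.

In analogy with the hot spots conjecture, Ba\~nuelos, Pang and Pascu \cite{BPP04} asked when all maximum points of $\psi_1$ lie on the boundary. Answers are known, among other cases, for triangles \cite{H24,LY24} and for certain convex domains with two straight Neumann sides \cite{BF26}. The following theorem of Aldeghi and Rohleder \cite[Theorem 1.1]{AR25} admits curved, non-convex boundaries. Here $Q_1,\dots,Q_4$ are the open quadrants and $\ee_1,\ee_2$ is the standard basis.

\begin{theorem}\label{thm:intro1}
Let $\partial\Omega$ be piecewise smooth and free of inward-pointing corners, with interior angles below $\pi/2$ at both end points of $\Gamma$. Suppose that $\nu \in \overline{Q_3}$ almost everywhere on $\Gamma^c$ and $\nu \in \overline{Q_2}\cup\overline{Q_4}$ almost everywhere on $\Gamma$. Then $\partial_1\psi_1>0$ and $\partial_2\psi_1>0$ in $\Omega$, and every maximum point of $\psi_1$ lies on $\Gamma$.
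\end{theorem}

Their second result \cite[Theorem 1.2]{AR25}, which continues their work \cite{AR23}, concerns the dual problem
\begin{equation}\label{eq:dual}
 -\Delta\phi = \lambda\phi \ \text{ in } \Omega, \qquad
 \phi = 0 \ \text{ on } \Gamma, \qquad
 \partial_\nu\phi = 0 \ \text{ on } \Gamma^c.
\end{equation}
We denote its lowest eigenvalue by $\lambda_1^\Gamma$ and a positive eigenfunction by $\phi_1$.

\begin{theorem}\label{thm:intro2}
Under the assumptions of Theorem \ref{thm:intro1} one has $\lambda_1^{\Gamma^c}<\lambda_1^\Gamma$.
\end{theorem}

Together these statements form the main theorem of \cite{AR25}, Theorem 4.1 there. Its proof follows a method of Rohleder \cite{R21}, developed further in \cite{HS24,KR24}. One constructs a self-adjoint operator on vector fields and finds its spectrum from a Helmholtz decomposition. Then $H^2$-regularity at the corners allows one to rewrite its quadratic form in terms of the boundary curvature, after which the components of a minimizer can be replaced by their absolute values.

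The purpose of this article is to prove both theorems without any of these steps. For Theorem \ref{thm:intro1} we note that the five-point difference scheme preserves increasing functions. A weak limit in $L^2$ transfers this property to the resolvent, and iterating the resolvent transfers it to $\psi_1$. For Theorem \ref{thm:intro2} we test \eqref{eq:problem} and \eqref{eq:dual}, respectively, with
\[
 F(x)=\int_{\Omega\cap(x+Q_3)}\phi_1
 \qquad\text{and}\qquad
 G(x)=\int_{\Omega\cap(x+Q_1)}\psi_1 .
\]
Then $\int_\Omega\psi_1F=\int_\Omega\phi_1G>0$, and the proof consists of the chain
\begin{equation}\label{eq:chain}
 \lambda_1^{\Gamma^c}\int_\Omega\psi_1F
 =\int_\Omega\nabla\psi_1\cdot\nabla F
 <\int_\Omega\nabla\phi_1\cdot\nabla G
 \le\lambda_1^\Gamma\int_\Omega\phi_1G ,
\end{equation}
whose middle step comes from the fundamental theorem of calculus. Both arguments also apply to many domains with rough boundaries or inward-pointing corners; see Remark \ref{rem:general}.

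Several of the underlying ideas come from probability. Monotonicity of Neumann eigenfunctions was derived from order-preserving couplings of reflected Brownian motions by Ba\~nuelos and Burdzy \cite{BB99}, Atar \cite{A01}, and Atar and Burdzy \cite{AB04}. Our difference scheme is a discrete, deterministic counterpart of such a coupling, in the spirit of Holley's coupling on lattices \cite{H74}. For the approximation of reflected Brownian motion by random walks see \cite{BC08}, and for cones of increasing functions on finite grids see \cite{PGPR26}. The kernel $\one_{\{y\le x\}}$ behind $F$ and $G$ is that of Siegmund's duality \cite{S76} between absorbing and reflecting barriers on the half-line. No result of these papers is used below.

Section \ref{sec:prelim} collects standard facts and states the geometric properties we need. Section \ref{sec:comparison} contains the two comparison principles, and Section \ref{sec:main} derives Theorems \ref{thm:intro1} and \ref{thm:intro2} from them. The geometric properties are verified in Appendix \ref{sec:geometry}.

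\section{Preliminaries}\label{sec:prelim}

All functions are real-valued, and functions on $\Omega$ are extended by zero where necessary. For $x,y\in\R^2$ we write $x\le y$ if $x_1\le y_1$ and $x_2\le y_2$. The componentwise minimum and maximum are denoted by $x\wedge y$ and $x\vee y$.

\subsection{Function spaces}

The spaces $\hmix$ and $\hmixc$ consist of the functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma$ and on $\Gamma^c$, respectively. We use two standard properties of the trace of a function $v\in H^1(\Omega)$.
\begin{enumerate}
 \item[(T1)] If $W\subset\R^2$ is open, then the zero extension of $v$ lies in $H^1(W)$ if and only if the trace of $v$ vanishes on $W\cap\partial\Omega$.
 \item[(T2)] For almost every horizontal or vertical line $\ell$, the function $v$ is of class $H^1$ on each component of $\ell\cap\Omega$, and its limits at the end points agree with its trace.
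\end{enumerate}
The first is a consequence of the divergence theorem. The second follows from Fubini's theorem and the density of $C^\infty(\overline\Omega)$ in $H^1(\Omega)$.

\subsection{The Laplacian with mixed boundary conditions}

Problem \eqref{eq:problem} is understood weakly: $\psi\in\hmixc$ and $\int_\Omega\nabla\psi\cdot\nabla v=\lambda\int_\Omega\psi v$ for all $v\in\hmixc$. The same goes for \eqref{eq:dual} with $\hmix$. For $f\in L^2(\Omega)$ let $u=Rf$ be the unique element of $\hmixc$ with
\begin{equation}\label{eq:resolvent}
 \int_\Omega uv+\int_\Omega\nabla u\cdot\nabla v=\int_\Omega fv,\qquad v\in\hmixc .
\end{equation}
The resolvent $R$ is compact, self-adjoint and non-negative, and its largest eigenvalue $(1+\lambda_1^{\Gamma^c})^{-1}$ is simple. Expansion in eigenfunctions therefore gives
\begin{equation}\label{eq:power}
 (1+\lambda_1^{\Gamma^c})^nR^n\one_\Omega\to\Big(\int_\Omega\psi_1\Big)\psi_1
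 \quad\text{in } L^2(\Omega) \text{ as } n\to\infty .
\end{equation}

Recall also the strong minimum principle. A non-negative weak solution of $-\Delta w=\lambda w$, $\lambda\ge0$, on a connected open set is smooth and superharmonic, and hence either positive everywhere or identically zero.

The next lemma is the weak form of the familiar inequality $\partial_\nu\phi_1\le0$.

\begin{lemma}\label{lem:sign}
If $0\le G\in H^1(\Omega)$, then $\int_\Omega\nabla\phi_1\cdot\nabla G\le\lambda_1^\Gamma\int_\Omega\phi_1G$.
\end{lemma}

\begin{proof}
The function $G_n=\min\{G,n\phi_1\}$ belongs to $\hmix$, so that
\[
 \lambda_1^\Gamma\int_\Omega\phi_1G
 \ge\lambda_1^\Gamma\int_\Omega\phi_1G_n
 =\int_\Omega\nabla\phi_1\cdot\nabla G_n
 \ge\int_{\{G<n\phi_1\}}\nabla\phi_1\cdot\nabla G .
\]
Now let $n\to\infty$ and use that $\phi_1>0$ in $\Omega$.
\end{proof}

\subsection{The class of domains}

The shape of $\Omega$ enters only through the following hypothesis, which is symmetric in the two coordinates. The set $U$ continues $\Omega$ across $\Gamma^c$; see Figure \ref{fig:domain}.

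\begin{hypothesis}\label{hyp}
There is an open set $U\supset\Omega$ with $U\cap\partial\Omega=\Gamma^c$, and the following hold.
\begin{enumerate}
 \item[(a)] If $x,y\in U$, $x_1\le y_1$ and $x_2\ge y_2$, then $[x_1,y_1]\times[y_2,x_2]\subset U$.
 \item[(b)] If $x\in\Omega$, $y\in U$ and $x\le y$, then $y\in\Omega$.
 \item[(c)] $\Gamma^c$ contains a non-empty open $C^1$-arc $\Sigma$ on which $\nu\in Q_3$.
\end{enumerate}
\end{hypothesis}

\begin{figure}[ht]
\begin{tikzpicture}
 \coordinate (A) at (0,1.6);
 \coordinate (B) at (1.8,0);
 \coordinate (P) at (3.4,2.8);
 \fill[gray!20] (-1.3,1.6) -- (A) to[bend left=12] (B) -- (1.8,-0.7) -- (-1.3,-0.7) -- cycle;
 \draw[very thick] (A) to[bend left=12] (B);
 \draw (B) to[bend left=12] (P) to[bend left=10] (A);
 \draw[dashed] (A) -- (-1.3,1.6) (B) -- (1.8,-0.7);
 \node[above] at (A) {$A$};
 \node[right] at (B) {$B$};
 \node[right] at (P) {$P$};
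 \node at (1.7,1.4) {$\Omega$};
 \node at (-0.3,-0.1) {$U\setminus\Omega$};
 \node at (0.7,0.7) {$\Gamma^c$};
 \node at (1.6,2.35) {$\Gamma_2$};
 \node at (2.8,1.3) {$\Gamma_4$};
\end{tikzpicture}
\caption{The set $U$ consists of $\Omega$, $\Gamma^c$ and the unbounded shaded region. The point $P$ divides $\Gamma$ into $\Gamma_2$ and $\Gamma_4$.}
\label{fig:domain}
\end{figure}

\begin{lemma}\label{lem:geometry}
The assumptions of Theorem \ref{thm:intro1} imply Hypothesis \ref{hyp}.
\end{lemma}

The proof is plane geometry and is given in Appendix \ref{sec:geometry}. Let us record some consequences of the hypothesis. By (a), the set $U$ is closed under $\wedge$ and $\vee$, and it contains every axis-parallel segment whose end points it contains. By (b), $\Omega$ inherits the latter property and is closed under $\vee$. Thus each non-empty section $I_r=\{t:(t,r)\in\Omega\}$ is an interval $(\alpha(r),\beta(r))$, and
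\begin{equation}\label{eq:right}
 \beta \text{ is non-decreasing}, \qquad (\beta(r),r)\in\overline\Gamma .
\end{equation}
Indeed, the first claim follows from closedness under $\vee$, and the second holds because (b) excludes $(\beta(r),r)\in U$. Finally, both $\ee_1$ and $\ee_2$ point strictly into $\Omega$ along $\Sigma$. Hence the heights of the points of $\Sigma$ fill an open interval $J$, and
\begin{equation}\label{eq:left}
\begin{gathered}
 \Sigma=\{(\alpha(r),r):r\in J\},\\
 (\alpha(r),s)\in\Omega \quad\text{if } r\in J \text{ and } s>r \text{ is sufficiently close to } r .
\end{gathered}
\end{equation}

\section{Comparison principles for mixed boundary conditions}\label{sec:comparison}

This section provides one tool for each of the two theorems. The two subsections are independent of each other.

\subsection{A comparison principle for the resolvent}

Let $h$ range over the numbers $2^{-n}$, $n\in\N$. We call a function $u$ on $U$ \emph{$h$-increasing} if, for each $k\in h\N_0^2$,
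\[
 u(x)\le u(x+k)\quad\text{for almost all } x\in U\cap(U-k).
\]
Let $K_h$ be the set of all $u\in L^2(\Omega)$ with $0\le u\le1$ whose zero extension to $U$ is $h$-increasing, and let $K=\bigcap_hK_h$. The sets $K_h$ are closed and convex in $L^2(\Omega)$, and $K_{h/2}\subset K_h$. By Hypothesis \ref{hyp}\,(b) we have $\one_\Omega\in K$.

\begin{proposition}\label{prop:resolvent}
Under Hypothesis \ref{hyp}, $f\in K$ implies $Rf\in K$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We solve a difference version of \eqref{eq:resolvent} within $K_h$. For each of the four vectors $e\in\{\pm h\ee_1,\pm h\ee_2\}$ define $s_e:U\to U$ by
\[
 s_e(x)=\begin{cases}x+e&\text{if } x+e\in U,\\ x&\text{otherwise}.\end{cases}
\]
If $x,y\in U$ and $y-x\in h\N_0^2$, then also $s_e(y)-s_e(x)\in h\N_0^2$. Indeed, for $e=h\ee_j$ this could fail only if $x_j=y_j$ and $x$ moves while $y$ stays; but then $y+e=(x+e)\vee y\in U$, so $y$ does move. For $e=-h\ee_j$ it could fail only if $x_j=y_j$ and $y$ moves while $x$ stays; but then $x+e=x\wedge(y+e)\in U$.

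Consequently $u\circ s_e$ is $h$-increasing whenever $u$ is; null sets do not matter, since $s_e$ is piecewise a translation. Sums and products of non-negative $h$-increasing functions are $h$-increasing, so
\[
 u\mapsto\frac{\one_\Omega}{4+h^2}\Big(h^2f+\sum_eu\circ s_e\Big)
\]
maps $K_h$ into itself. This map is a contraction in the norm of $L^\infty(\Omega)$, in which $K_h$ is complete. Its fixed point $u_h\in K_h$ satisfies
\begin{equation}\label{eq:scheme}
 u_h+h^{-2}\sum_e(u_h-u_h\circ s_e)=f\quad\text{in }\Omega .
\end{equation}

{\bf Step 2.} We let $h\to0$. Put $D_j^hv=(v\circ s_{h\ee_j}-v)/h$. Multiply \eqref{eq:scheme} by $v\in L^2(\Omega)$, integrate, and substitute $x\mapsto x+h\ee_j$ in the term with $e=-h\ee_j$. This gives
\begin{equation}\label{eq:weakscheme}
 \int_\Omega u_hv+\sum_{j=1}^2\int_UD_j^hu_h\,D_j^hv=\int_\Omega fv .
\end{equation}
The choice $v=u_h$ shows that $u_h$ and $D_j^hu_h$ are bounded in $L^2(U)$. Along a subsequence they converge weakly, say to $u$ and $g_j$. For $\chi\in C_0^\infty(U)$ and small $h$,
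\[
 \int_U\chi\,D_j^hu_h=\int_Uu_h\,\frac{\chi(\cdot-h\ee_j)-\chi}{h},
\]
whence $g_j=\partial_ju$. Thus $u\in H^1(U)$, and since $u$ vanishes outside $\Omega$, (T1) yields $u\in\hmixc$.

Now let $v\in\hmixc$. Then $v\in H^1(U)$ by (T1). As $U$ contains the axis-parallel segments between its points,
\[
 D_j^hv(x)=\one_U(x+h\ee_j)\int_0^1\partial_jv(x+th\ee_j)\dd t
 \quad\text{for almost all } x\in U.
\]
By the continuity of translations in $L^2$, this converges strongly to $\partial_jv$ in $L^2(U)$. Therefore \eqref{eq:weakscheme} turns into \eqref{eq:resolvent} in the limit, that is, $u=Rf$. Each $K_{h_0}$ is weakly closed and contains $u_h$ for all $h\le h_0$. Hence $u\in K$.
\end{proof}

\subsection{A comparison principle for integrals over quadrants}

The following proposition is responsible for the middle step of \eqref{eq:chain}. It involves no differential equation.

\begin{proposition}\label{prop:quadrant}
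Assume Hypothesis \ref{hyp}. For non-negative $\psi\in H^1(\Omega)$ and $\phi\in\hmix$ define
\begin{equation}\label{eq:FG}
 F(x)=\int_{\{y\le x\}}\phi(y)\dd y,\qquad G(y)=\int_{\{x\ge y\}}\psi(x)\dd x .
\end{equation}
Then $F\in\hmixc$, $G\in H^1(\Omega)$, and
\begin{equation}\label{eq:quadrant}
 \int_\Omega\nabla\psi\cdot\nabla F\le\int_\Omega\nabla\phi\cdot\nabla G .
\end{equation}
If equality holds and $\psi$ is continuous and positive in $\Omega$, then the trace of $\phi$ vanishes on $\Sigma$.
\end{proposition}

\begin{proof}
The functions $F$ and $G$ are continuous on $\R^2$, with weak derivatives
\[
 \partial_1F(t,s)=\int_{-\infty}^s\phi(t,r)\dd r,\qquad
 \partial_1G(t,r)=-\int_r^\infty\psi(t,s)\dd s,
\]
and similarly for $\partial_2$. Hence they belong to $H^1(\Omega)$. By Hypothesis \ref{hyp}\,(b), no $y\in\Omega$ and $x\in\Gamma^c$ satisfy $y\le x$, so $F=0$ on $\Gamma^c$.

Fubini's theorem and the product rule give
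\[
 \int_\Omega\big(\partial_1\psi\,\partial_1F-\partial_1\phi\,\partial_1G\big)
 =\iint_{r<s}\int_{I_r\cap I_s}\frac{\partial}{\partial t}\big(\phi(t,r)\psi(t,s)\big)\dd t\dd r\dd s .
\]
By \eqref{eq:right}, a non-empty intersection $I_r\cap I_s$ with $r<s$ equals $(\gamma,\beta(r))$, where $\gamma=\max\{\alpha(r),\alpha(s)\}$. Moreover, $\phi(\beta(r),r)=0$ for almost all $r$, by \eqref{eq:right} and (T2). For almost all such pairs $(r,s)$ the inner integral therefore equals
\begin{equation}\label{eq:remainder}
 -\phi(\gamma,r)\,\psi(\gamma,s)\le0,
\end{equation}
the values being limits from the right. Interchanging the coordinates and adding the two results proves \eqref{eq:quadrant}.

If equality holds, then \eqref{eq:remainder} vanishes for almost all these pairs. For $r\in J$ and $s>r$ close to $r$, \eqref{eq:left} shows that $I_r\cap I_s\neq\emptyset$, $\gamma=\alpha(r)$ and $\psi(\gamma,s)>0$. Hence $\phi(\alpha(r),r)=0$ for almost all $r\in J$. Since $\Sigma$ is a $C^1$-graph over $J$, (T2) gives $\phi=0$ almost everywhere on $\Sigma$.
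\end{proof}

\section{The eigenvalue inequality and monotonicity of the eigenfunction}\label{sec:main}

We now apply the two propositions to the ground states. In view of Lemma \ref{lem:geometry}, the next theorem and its corollary contain Theorems \ref{thm:intro1} and \ref{thm:intro2}.

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp} one has $\lambda_1^{\Gamma^c}<\lambda_1^\Gamma$, and both $\partial_1\psi_1$ and $\partial_2\psi_1$ are positive in $\Omega$.
\end{theorem}

\begin{proof}
We begin with the eigenvalues. Suppose that the trace of $\phi_1$ vanishes on $\Sigma$, and take an open disk $W$ centered on $\Sigma$ with $W\cap\partial\Omega\subset\Sigma$. By (T1) the zero extension of $\phi_1$ lies in $H^1(W)$. It solves $-\Delta\phi_1=\lambda_1^\Gamma\phi_1$ weakly in $W$, because functions in $C_0^\infty(W)$ restrict to elements of $\hmix$. As it is positive in $W\cap\Omega$ and zero in $W\setminus\overline\Omega$, this contradicts the strong minimum principle.

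Hence \eqref{eq:quadrant} is strict for $\psi=\psi_1$ and $\phi=\phi_1$, which is the middle step of \eqref{eq:chain}. The first step holds since $F\in\hmixc$, and the last is Lemma \ref{lem:sign}. Dividing \eqref{eq:chain} by
\[
 \int_\Omega\psi_1F=\int_\Omega\phi_1G=\iint_{\{y\le x\}}\phi_1(y)\psi_1(x)\dd y\dd x>0
\]
we obtain $\lambda_1^{\Gamma^c}<\lambda_1^\Gamma$.

We turn to the eigenfunction. Proposition \ref{prop:resolvent} gives $R^n\one_\Omega\in K$ for all $n$, so by \eqref{eq:power} the function $\psi_1$ is $h$-increasing for every $h$. Being continuous in $\Omega$, it satisfies
\begin{equation}\label{eq:monotone}
 \psi_1(x)\le\psi_1(y)\quad\text{for all } x,y\in\Omega \text{ with } x\le y .
\end{equation}
Thus $\partial_1\psi_1$ is a non-negative solution of $-\Delta w=\lambda_1^{\Gamma^c}w$ in $\Omega$, and so it is positive or identically zero. In the second case $\psi_1$ is constant on each section $I_r$. By \eqref{eq:left} and (T2) the constant is zero for almost all $r\in J$, which contradicts $\psi_1>0$. Hence $\partial_1\psi_1>0$, and by symmetry $\partial_2\psi_1>0$.
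\end{proof}

The square, whose two eigenvalues coincide as noted in \cite[Example 4.2]{AR25}, shows that the test function $F$ can be exact and that condition (c) cannot be omitted.

\begin{example}
Let $\Omega=(0,\pi)^2$, with $\Gamma^c$ formed by the left and lower sides. Conditions (a) and (b) hold with $U=(-\infty,\pi)^2$. For $\phi_1=\cos\frac{x_1}2\cos\frac{x_2}2$ one finds $F=4\sin\frac{x_1}2\sin\frac{x_2}2$, a multiple of $\psi_1$, and both eigenvalues equal $1/2$.
\end{example}

To speak of maximum points on the boundary, we recall that $\psi_1$ is continuous on $\overline\Omega$. Indeed, on a bounded planar Lipschitz domain with a Dirichlet arc, solutions of \eqref{eq:resolvent} with $f\in L^2(\Omega)$ lie in $W^{1,p}(\Omega)$ for some $p>2$ by \cite{G89}. This fact was not used above.

\begin{corollary}
Under Hypothesis \ref{hyp}, every maximum point of $\psi_1$ in $\overline\Omega$ lies on $\Gamma$.
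\end{corollary}

\begin{proof}
The function $\psi_1$ vanishes on $\overline{\Gamma^c}$, while in $\Omega$ it is positive and has no critical point.
\end{proof}

\appendix

\section{The geometry of the domains}\label{sec:geometry}

Here we check that each domain in Theorem \ref{thm:intro1} has the shape shown in Figure \ref{fig:domain}.

\begin{proof}[Proof of Lemma \ref{lem:geometry}]
{\bf Step 1.} We divide $\partial\Omega$ into three monotone arcs and prove (c). Orient $\partial\Omega$ positively, and let $\Gamma^c$ run from $A$ to $B$. Starting on $\Gamma^c$, write $\nu=(\cos\theta,\sin\theta)$, where $\theta$ is continuous on the smooth pieces and jumps at each corner by $\pi$ minus the interior angle. All jumps lie in $[0,\pi)$, and those at $A$ and $B$ exceed $\pi/2$. By the theorem of turning tangents, $\theta$ gains $2\pi$ in a full circuit.

On $\Gamma^c$ we may take $\theta\in[\pi,\frac{3\pi}2]$, since no jump reaches a translate of this interval by $2\pi$. On $\Gamma$ we have $\theta\in[\frac{3\pi}2,2\pi]+m\pi$ with an integer $m$ which cannot decrease. The jump at $B$ shows that $\Gamma$ begins with $\theta\in(\frac{3\pi}2,\frac{5\pi}2)$, so with $m=0$. The jump at $A$ leads into $[3\pi,\frac{7\pi}2]$, so $\Gamma$ ends with $\theta\in(2\pi,3\pi)$, that is, with $m=1$. Hence a point $P$ divides $\Gamma$ into an arc $\Gamma_4$ from $B$ to $P$ and an arc $\Gamma_2$ from $P$ to $A$ such that, with $\Gamma_3=\Gamma^c$,
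\begin{equation}\label{eq:arcs}
 \nu\in\overline{Q_k}\quad\text{almost everywhere on }\Gamma_k,\qquad k=2,3,4 .
\end{equation}

As $\Gamma$ ends with $\theta\ge\frac{5\pi}2$ and begins with $\theta\le2\pi$, the same two jumps show that $\Gamma^c$ begins with $\theta>\pi$ and ends with $\theta<\frac{3\pi}2$. Since $\theta$ never jumps downwards, it takes a value in $(\pi,\frac{3\pi}2)$ at some smooth point of $\Gamma^c$. This gives (c).

{\bf Step 2.} We construct $U$. By \eqref{eq:arcs}, the boundary runs right and down from $A$ to $B$, right and up from $B$ to $P$, and left and down from $P$ to $A$, always in the non-strict sense. Define the closed sets $E_k=\overline{\Gamma_k}+\overline{Q_k}$ and put
\[
 U=\{x:x\le P\}\setminus(E_2\cup E_4).
\]
This set is open, because the boundary of $\{x\le P\}$ lies in $E_2\cup E_4$. A point $z$ of the rectangle in (a) satisfies $z\le P$, $x\in z+\overline{Q_2}$ and $y\in z+\overline{Q_4}$. Since $x\notin E_2$ and $y\notin E_4$, it follows that $z\in U$. This proves (a).

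Clearly $U$ does not meet $\overline\Gamma$. Let $z\in\Gamma^c$, so that $z\le P$. If $z\in w+\overline{Q_2}$ for some $w\in\overline{\Gamma_2}$, then $A_2\le w_2\le z_2\le A_2$ and $A_1\le z_1\le w_1$. The part of $\overline{\Gamma_2}$ between $w$ and $A$ would then be a horizontal segment containing $z$, which is impossible. Thus $z\notin E_2$, and likewise $z\notin E_4$. Hence $U\cap\partial\Omega=\Gamma^c$.

It remains to show that $\Omega$ equals $V=U\setminus E_3$. This gives $\Omega\subset U$, and also (b), because $y\in E_3$ and $x\le y$ imply $x\in E_3$. The set $V$ is open and disjoint from $\partial\Omega$. It is non-empty, as it contains $z+(\varepsilon,\varepsilon)$ for $z\in\Gamma^c$ and small $\varepsilon>0$. The half-planes $\{x_1\le A_1\}$ and $\{x_2\le B_2\}$ are covered by the sets $E_k$, so $V$ lies in the rectangle $S=[A_1,P_1]\times[B_2,P_2]$. Every point of $\partial V$ thus belongs to $S\cap\partial E_k$ for some $k$. Since $\Gamma_k$ is monotone, $\partial E_k$ consists of $\overline{\Gamma_k}$ and two open rays. These lead left from $A$, down from $B$, or up or right from $P$, and so they miss $S$. Therefore $\partial V\subset\partial\Omega$. It follows that $V$ is a bounded, non-empty union of components of $\R^2\setminus\partial\Omega$, and the Jordan curve theorem yields $V=\Omega$.
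\end{proof}

\begin{remark}\label{rem:general}
Smoothness and the conditions on the corners were used in Step 1 only. Theorem \ref{thm:main} therefore applies to every bounded Lipschitz domain whose positively oriented boundary consists of consecutive arcs $\Gamma_3=\Gamma^c$, $\Gamma_4$, $\Gamma_2$ satisfying \eqref{eq:arcs} and (c). For instance, $\Gamma_2$ and $\Gamma_4$ may be staircases, and the angles at $A$ and $B$ may be obtuse.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR23} N.~Aldeghi and J.~Rohleder, \emph{Inequalities between the lowest eigenvalues of Laplacians with mixed boundary conditions}, J. Math. Anal. Appl. 524 (2023); arXiv:2212.05889.

\bibitem{AR25} N.~Aldeghi and J.~Rohleder, \emph{On the first eigenvalue and eigenfunction of the Laplacian with mixed boundary conditions}, J. Differential Equations 427 (2025); arXiv:2403.17717. Numbering refers to the arXiv version.

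\bibitem{A01} R.~Atar, \emph{Invariant wedges for a two-point reflecting Brownian motion and the ``hot spots'' problem}, Electron. J. Probab. 6 (2001), no.~18.

\bibitem{AB04} R.~Atar and K.~Burdzy, \emph{On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. 17 (2004), 243--265.

\bibitem{BB99} R.~Ba\~nuelos and K.~Burdzy, \emph{On the ``hot spots'' conjecture of J.~Rauch}, J. Funct. Anal. 164 (1999), 1--33.

\bibitem{BPP04} R.~Ba\~nuelos, M.~Pang and M.~Pascu, \emph{Brownian motion with killing and reflection and the ``hot-spots'' problem}, Probab. Theory Related Fields 130 (2004), 56--68.

\bibitem{BF26} D.~Bucur and I.~Fragal\`a, \emph{Concavity and hot spots in elliptic problems under mixed boundary conditions}, arXiv:2606.13029.

\bibitem{BC08} K.~Burdzy and Z.-Q.~Chen, \emph{Discrete approximations to reflected Brownian motion}, Ann. Probab. 36 (2008), 698--727.

\bibitem{G89} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations}, Math. Ann. 283 (1989), 679--687.

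\bibitem{H24} L.~Hatcher, \emph{First mixed Laplace eigenfunctions with no hot spots}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{H74} R.~Holley, \emph{Remarks on the FKG inequalities}, Comm. Math. Phys. 36 (1974), 227--231.

\bibitem{HS24} B.~Hua and J.~Sun, \emph{The hot spots conjecture on Gaussian spaces}, arXiv:2412.20663.

\bibitem{KR24} J.~B.~Kennedy and J.~Rohleder, \emph{On the hot spots conjecture in higher dimensions}, arXiv:2410.00816.

\bibitem{LY24} R.~Li and R.~Yao, \emph{Monotonicity of positive solutions to semilinear elliptic equations with mixed boundary conditions in triangles}, arXiv:2401.17912.

\bibitem{PGPR26} S.~Pineda Montoya, E.~Gallego Gonz\'alez, J.~Porras Barrera and J.~H.~R\'ua Mu\~noz, \emph{Corner hot spots and a logarithmic monotonicity threshold for Fiedler vectors on weighted Freudenthal grids}, arXiv:2612.00476.

\bibitem{R21} J.~Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv:2106.05224.

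\bibitem{S76} D.~Siegmund, \emph{The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes}, Ann. Probab. 4 (1976), 914--924.

\end{thebibliography}

\end{document}
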